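# Uniqueness and non-existence of stable patterns in systems of diffusively coupled Izhikevich neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

A sheet of diffusively coupled Izhikevich neurons can undergo a Turing instability, and formal amplitude equations have been used to predict that stable hexagons then form on a square. Here, we treat the stability problem rigorously and without restricting the amplitude. For a positive recovery rate, every bounded domain carries at most one stable steady state. On rectangles, on tori and on the whole plane, every non-uniform steady state is unstable, so the predicted stable hexagons do not exist. Just past a simple Turing threshold of a general domain, a stable state exists if and only if the critical mode has a non-zero third moment. This gives stable hexagons with arbitrarily many cells on equilateral triangles. When the single neuron has no Hopf bifurcation ($0<b<a$), generic solutions on a Turing-unstable rectangle fire in finite time. For a negative recovery rate, all small patterns are unstable, uniformly in the size of the rectangle.

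## 1. Introduction

Spatially structured activity in neural tissue is often modelled by coupling excitable cells through diffusion. When the uniform rest state loses stability through Turing's mechanism [2], one wants to know which pattern replaces it. Mondal, Hens, Mondal and Antonopoulos [1] studied this question for the Izhikevich neuron [3] on a square. From three-mode amplitude equations and simulations, they concluded that hexagons are stable for one parameter set and unstable for another. Such an analysis is formal, and covers only small patterns built from three modes.

A Turing instability need not produce a lasting pattern. Krause et al. [4] demonstrated this numerically for multistable models, and Waters et al. [5] examined minimal reaction schemes by weakly nonlinear analysis. Theorems excluding all stable patterns are known for scalar equations and cooperative systems on convex domains [6–8], but those have no Turing instability. Cygan et al. [9] proved the instability of regular patterns when only one component diffuses. For skew-gradient systems, which include ours, Yanagida [10] showed that mini-maximizers on convex domains are uniform. This leaves room for stable patterns of other kinds.

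In this work, both components diffuse and the pattern is arbitrary. For a positive recovery rate, we prove that a stable steady state is unique (Theorem 1) and that it is uniform on rectangles, tori and the plane (Theorems 2 and 3). This corrects the main conclusion of [1]. We then decide on which domains a simple Turing threshold produces a stable pattern (Theorem 4), and study the fate of solutions on a rectangle (Theorem 5). Theorem 6 treats a negative recovery rate.

Several ideas have precedents. Eliminating the recovery variable is standard for FitzHugh–Nagumo systems, as is the Lyapunov function of Appendix B (see, e.g., [11]). Laugesen and Pugh [12] combined the second derivative of a steady state with a convexity condition to prove instability in one-dimensional thin-film equations. Theorem 1 is related to the convexity of the set of local minima of a cubic polynomial [13]. Weighted test functions are a standard route to Liouville theorems for stable solutions of scalar equations [14]. To our knowledge, the theorems below are new.

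## 2. The single-neuron model and its fixed points

Below the spike threshold $v=30$, the voltage $v$ and the recovery variable $u$ obey

$$\dot v=F(v)-u+I,\qquad \dot u=a(bv-u),\qquad F(v)=qv^2+5v+140,\quad q=0.04 .$$

The variables are reset when $v$ reaches 30. Put $\Gamma=(5-b)^2-4q(140+I)$. For $\Gamma\ge0$, the fixed points are $E_\pm=(v_\pm,bv_\pm)$, where $F'(v_\pm)=b\pm\sqrt\Gamma$. The slope

$$\alpha(I)=F'(v_-)=b-\sqrt\Gamma$$

increases with $I$. For $a>0$, the rest state $E_-$ is asymptotically stable when $\alpha<\min(a,b)$. A Hopf bifurcation occurs at $\alpha=a$ if $b>a$.

Except for the explicit rate (5), Theorems 1–3 use only that $F$ is smooth and

$$F''>0,\qquad F'''\ge0. \tag{H}$$

They therefore also cover the adaptive exponential neuron [15], where $F(v)=e^v-v$.

## 3. Diffusively coupled neurons on planar domains

We consider

$$v_t=D_1\Delta v+F(v)-u+I,\qquad u_t=D_2\Delta u+a(bv-u), \tag{1}$$

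with $D_1,D_2>0$. The domain $\Omega$ is a bounded connected Lipschitz domain in $\mathbb R^2$ with zero-flux conditions, a flat torus, or the plane. Steady states are assumed bounded. We write $\langle f,g\rangle$ for the mean of $fg$ (its integral, on the plane), $\|\cdot\|$ for the associated norm, and $\bar f$ for the mean of $f$.

A steady state is *unstable* if the linearization $\mathcal L$ of (1) has $L^2$-spectrum in $\operatorname{Re}\lambda>0$, and *stable* otherwise. Thus neutral states count as stable. On a bounded domain, an unstable state is also Lyapunov unstable [16, §5.1]. The reset does not act near a state with $\max v<30$, so it does not affect these notions.

Until Sec. 3.5, we assume $a>0$. Define the self-adjoint operators

$$C=a-D_2\Delta,\qquad K=ab\,C^{-1},\qquad A=-D_1\Delta+K,\qquad S_v=A-F'(v).$$

Steady states are the solutions of

$$Av=F(v)+I,\qquad u=Kv. \tag{2}$$

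**Lemma 1.** *If $\inf\operatorname{spec}S_v=-\nu<0$, then $\mathcal L$ has a real spectral point $\lambda>0$. If $b\ge0$, one can take $\lambda\ge\nu$. In particular, a stable state has $S_v\ge0$.*

*Proof.* Eliminating the second component shows that, for $\lambda\ge0$, the operator $\mathcal L-\lambda$ is invertible exactly when

$$S(\lambda)=-D_1\Delta-F'(v)+\lambda+ab(C+\lambda)^{-1}$$

is invertible. The bottom of the spectrum of $S(\lambda)$ is continuous in $\lambda$, equals $-\nu$ at $\lambda=0$, and tends to $+\infty$. Hence it vanishes at some $\lambda>0$. If $b\ge0$, then $S(\lambda)\le S_v+\lambda$, so $\lambda\ge\nu$. ∎

On a bounded domain, let $0=\mu_0<\mu_1\le\dots$ be the eigenvalues of $-\Delta$. Those of $A$ are $\Lambda(\mu_j)$, where

$$\Lambda(\mu)=D_1\mu+\frac{ab}{a+D_2\mu}.$$

Set $\alpha_\Omega=\min_j\Lambda(\mu_j)$ and $\alpha_T=\min_{\mu\ge0}\Lambda(\mu)$. Define the currents $I_\Omega\ge I_T$ by $\alpha(I_\Omega)=\alpha_\Omega$ and $\alpha(I_T)=\alpha_T$. By Lemma 1, no uniform state is stable on $\Omega$ for $I>I_\Omega$, and none is stable on the plane for $I>I_T$.

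The current $I_T$ is a Turing point when $\alpha_T<\min(a,b)$. In that case, $\Lambda$ has its minimum only at $\mu=k_T^2$, and

$$\alpha_T=2\sqrt{\frac{abD_1}{D_2}}-\frac{aD_1}{D_2},\qquad k_T^2=\frac{\sqrt{abD_2/D_1}-a}{D_2}. \tag{3}$$

### 3.1. Uniqueness of the stable state

**Theorem 1.** *Assume (H). On any bounded domain or torus, and for any $b,I,D_1,D_2$, system (1) has at most one stable steady state.*

*Proof.* Let $v_1,v_2$ be stable and put $w=v_2-v_1$. Subtracting the two equations (2) gives $Aw=F(v_2)-F(v_1)$. Therefore,

$$\langle S_{v_1}w,w\rangle+\langle S_{v_2}w,w\rangle=\Big\langle w^2,\;2\int_0^1F'(v_1+sw)\,ds-F'(v_1)-F'(v_2)\Big\rangle\le0,$$

because $F'$ is convex. Both terms on the left are non-negative by Lemma 1, so both vanish. Since $S_{v_1}\ge0$, it follows that

$$0=S_{v_1}w=F(v_2)-F(v_1)-F'(v_1)w .$$

Strict convexity of $F$ forces $w=0$. ∎

The same proof applies when $\Delta$ is the Laplacian of a finite undirected network. A stable state is then invariant under every automorphism of the network. In particular, it is uniform on rings and periodic lattices.

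### 3.2. Instability of patterns on rectangles and on the plane

Even reflection extends a steady state on a rectangle to a smooth doubly periodic one. On a torus or on the plane, $A$ commutes with derivatives. Differentiating (2), with $p=v_x$, we obtain

$$S_vp=0,\qquad S_vp_x=F''(v)\,p^2. \tag{4}$$

**Theorem 2.** *Assume (H). On a rectangle or a torus, every non-uniform steady state has a real eigenvalue $\lambda>0$. For the Izhikevich nonlinearity with $b\ge0$, and coordinates such that $v_x\not\equiv0$, one can take*

$$\lambda\ \ge\ \frac{\sqrt{\Gamma+4\beta^2}-\sqrt\Gamma}{2},\qquad \beta=\frac{2q\|v_x\|^2}{\|v_{xx}\|}. \tag{5}$$

*Proof.* The function $p_x=v_{xx}$ is even under the reflections, so it satisfies the zero-flux conditions. By (4) and an integration by parts on the torus,

$$\langle S_vp_x,p_x\rangle=-\tfrac13\langle F'''(v),p^4\rangle\le0,\qquad \langle S_vp_x,1\rangle=\langle F''(v),p^2\rangle>0 .$$

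Hence $\langle S_v(p_x-t),p_x-t\rangle<0$ for small $t>0$, and Lemma 1 applies.

For quadratic $F$, the matrix of $S_v$ on the orthonormal pair $\{p_x/\|p_x\|,\,1\}$ is

$$\begin{pmatrix}0&\beta\\ \beta&s_0\end{pmatrix},\qquad s_0=b-F'(\bar v).$$

Thus $\nu\ge\frac12\big(\sqrt{s_0^2+4\beta^2}-s_0\big)$, and this expression decreases with $s_0$. Averaging (2) gives $b\bar v=F(\bar v)+I+q\|v-\bar v\|^2$. Equivalently,

$$s_0^2=\Gamma-4q^2\|v-\bar v\|^2 .$$

So $s_0\le\sqrt\Gamma$, which proves (5). ∎

The next result also covers localized, quasiperiodic and disordered patterns. Its proof is in Appendix A.

**Theorem 3.** *Assume (H). A bounded steady state on $\mathbb R^2$ with $S_v\ge0$ is uniform. Hence every non-uniform one is unstable.*

From now on, $F$ is the Izhikevich nonlinearity.

**Corollary 1.** *Let $b>0$ and $I>I_T$. There is $R<\infty$ such that no bounded Lipschitz domain containing a disc of radius $R$ has a stable steady state with $v\le30$.*

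*Proof.* If $v\le30$, the maximum principle gives $u\le30b$. Choose $M$ such that $F+I>30b$ on $(-\infty,-M]$. Testing the steady $v$-equation with $\min(v+M,0)$ gives $v\ge-M$, and then $u\ge-bM$. These bounds do not depend on the domain.

Suppose there are stable states $v_n$ on domains containing the discs $\{|x|<n\}$. By interior elliptic estimates, a subsequence converges locally in $C^2$ to a bounded steady state $v$ on the plane.

Fix $\varphi\in C_c^\infty$. The solutions of $C\psi_n=\varphi$ on these domains satisfy $|\psi_n|\le\|\varphi\|_\infty/a$. They converge locally to the unique bounded solution on the plane. Thus the inequality $\int\varphi\,S_{v_n}\varphi\ge0$ passes to the limit, and $S_v\ge0$. By Theorem 3, $v$ is constant, with $F'(v)\le\alpha_T$. This contradicts $I>I_T$. ∎

### 3.3. Amplitude and stability near the Turing point

We now determine when the single stable state allowed by Theorem 1 is a pattern.

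**Theorem 4.** *Let $\Omega$ be bounded and $\alpha_\Omega<\min(a,b)$. Let $v_*$ be the value of $v_-$ at $I_\Omega$, and put $\varepsilon=I-I_\Omega$.*

1. *For $\varepsilon\le0$, the only stable steady state is $E_-$.*
2. *For $\varepsilon>0$, any stable steady state satisfies $\|v-v_*\|^2\le\varepsilon/q$.*
3. *Suppose that $\alpha_\Omega$ is attained only at one simple eigenvalue $\mu_*$, with eigenfunction $\phi$ and $\|\phi\|=1$. Put $m=\langle\phi^2,\phi\rangle$. For all sufficiently small $\varepsilon>0$, a stable steady state exists if and only if $m\ne0$. It is then exponentially stable, and*

$$v=v_--\frac{\kappa}{qm}\,\phi+O(\kappa^2),\qquad \kappa=\alpha(I)-\alpha_\Omega. \tag{6}$$

*Proof.* (1) At $E_-$, the Jacobian of mode $j$ has negative trace and determinant $(a+D_2\mu_j)(\Lambda(\mu_j)-\alpha)\ge0$. So $E_-$ is stable, and Theorem 1 applies.

(2) Put $S_*=A-\alpha_\Omega\ge0$, $\gamma=b-\alpha_\Omega>0$ and $w=v-v_*$. Then

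$$S_*1=\gamma,\qquad S_*w=qw^2+\varepsilon,\qquad S_v=S_*-2qw. \tag{7}$$

Stability gives $0\le\langle S_vw,w\rangle=-\langle S_*w,w\rangle+2\varepsilon\bar w$. Also, $\langle S_*w,w\rangle\ge\gamma\bar w^2$. Hence

$$0\le\bar w\le2\varepsilon/\gamma,\qquad \langle S_*w,w\rangle\le4\varepsilon^2/\gamma. \tag{8}$$

Averaging the middle equation in (7) gives $q\|w\|^2=\gamma\bar w-\varepsilon\le\varepsilon$.

(3) Suppose first that $m=0$ and that $v$ is stable. Write $w=s\phi+r$ with $r\perp\phi$. Part 2 gives $s^2\le\varepsilon/q$. Since $S_*$ is coercive on $\phi^\perp$, (8) gives $\|r\|_{H^1}=O(\varepsilon)$. The embedding $H^1\subset L^4$ then yields $\|w^2-s^2\phi^2\|=O(\varepsilon^{3/2})$.

As $m=0$, there is $\zeta$ with $S_*\zeta=\phi^2$. It satisfies $\bar\zeta=1/\gamma$ and $\langle\phi^2,\zeta\rangle\ge0$. Therefore,

$$\langle w,\phi^2\rangle=\langle S_*w,\zeta\rangle=qs^2\langle\phi^2,\zeta\rangle+\frac\varepsilon\gamma+O(\varepsilon^{3/2})>0$$

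for small $\varepsilon$. Thus $\langle S_v\phi,\phi\rangle=-2q\langle w,\phi^2\rangle<0$, a contradiction.

Now let $m\ne0$, and put $w=v-v_-$. Equation (2) becomes $(S_*-\kappa)w=qw^2$. We pose it in the domain of the Neumann Laplacian, which embeds in $L^\infty$. Bifurcation from a simple eigenvalue [17] gives a smooth branch $w=s\phi+O(s^2)$. Projecting onto $\phi$ gives $\kappa=-qms+O(s^2)$, which proves (6).

At $\kappa=0$, the operator $\mathcal L$ has an algebraically simple eigenvalue $0$. The rest of its spectrum lies in the left half-plane, away from the imaginary axis. With $C_*=a+D_2\mu_*$, the right and left null vectors are $(\phi,ab\phi/C_*)$ and $(\phi,-\phi/C_*)$. Their pairing is $\tau=1-ab/C_*^2$. This is positive because $ab/C_*<\alpha_\Omega<a<C_*$.

Along the branch, $\mathcal L$ is perturbed by the multiplier $\kappa+2qw$ in its first diagonal entry. The critical eigenvalue is therefore

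$$\lambda=\tau^{-1}\langle(\kappa+2qw)\phi,\phi\rangle+O(\kappa^2)=-\kappa/\tau+O(\kappa^2)<0 .$$

The remaining spectrum stays away from the imaginary axis for small $\kappa$. ∎

**Corollary 2 (stable hexagons).** *Let $I_T$ be a Turing point and $N=2^j$, $j\ge0$. Let $\Omega$ be the equilateral triangle of height $H=2\pi N/k_T$, and let $d_1,d_2,d_3$ be the distances to its sides. For $I$ slightly above $I_T$, the unique stable steady state is*

$$v=v_--\frac\kappa q\sum_{i=1}^3\cos(k_Td_i)+O(\kappa^2).$$

*Proof.* The Neumann eigenvalues of the triangle are $\frac{4\pi^2}{3H^2}(l^2+ln+n^2)$, one for each ordered pair of integers $l,n\ge0$ [18]. If $l^2+ln+n^2$ is even, then $l$ and $n$ are both even. By descent, $l^2+ln+n^2=3N^2$ has only the solution $l=n=N$. Thus $k_T^2$ is a simple eigenvalue and $I_\Omega=I_T$.

Since $d_1+d_2+d_3=H$, the function $\Phi=\sum_i\cos(k_Td_i)$ is even across each side. It is therefore the eigenfunction, and its means over the triangle equal its means over the plane. The three phases sum to $2\pi N$, so $\overline{\Phi^2}=\overline{\Phi^3}=3/2$. Theorem 4 gives the result. ∎

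These are the $H_\pi$ hexagons of [1], with arbitrarily many cells. By Corollary 1, their window of currents shrinks to $I_T$ as $N\to\infty$.

### 3.4. Long-time behaviour

On a rectangle with $I>I_\Omega$, Theorem 2 leaves no stable steady state at all. The following result, proved in Appendix B, describes the consequences. Solutions are those of (1), without reset, with data in $X=C(\bar\Omega)^2$.

**Theorem 5.** *Let $\Omega$ be a rectangle and $I>I_\Omega$.*

1. *The data whose solutions converge in $X$ to a steady state form a meagre set.*
2. *If $0<b<a$, then for an open dense set of data, $\max v$ exceeds 30 in finite time.*

For $0<b<a$, a Turing point exists whenever $D_1/D_2<b/a$. If $\alpha_\Omega<b$, diffusion thus makes the sheet fire at currents for which an isolated neuron has a stable rest state.

### 3.5. Negative recovery rate

Two parameter sets in [1] have $a<0$. Then $C$ is indefinite, and we eliminate $v$ instead of $u$. At a Turing point with voltage $v_T$ and slope $\alpha_T=F'(v_T)$, the trace condition gives $\alpha_T<a<0$. The determinant of mode $k$ is

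$$(D_1k^2-\alpha_T)(D_2k^2+a)+ab=D_1D_2(k^2-k_T^2)^2,\qquad k_T>0. \tag{9}$$

Comparing the coefficients of $k^2$ shows that $D_2k_T^2<|a|/2$.

**Theorem 6.** *Let $a<0$ and let $v_T$ be as above. There is $\delta>0$, independent of $I$ and of the rectangle, such that every non-uniform steady state on a rectangle with $\|v-v_T\|_\infty<\delta$ is unstable.*

*Proof.* For small $\delta$, the operator $B=-D_1\Delta-F'(v)$ is positive. A number $\lambda\ge0$ is an eigenvalue of $\mathcal L$ exactly when

$$T(\lambda)=C+\lambda+ab(B+\lambda)^{-1}$$

has a kernel. As in Lemma 1, it suffices to find $\psi$ with $\langle T(0)\psi,\psi\rangle<0$.

We may assume $p=v_x\not\equiv0$. Put $g=2qp^2$. Differentiating the steady equations twice gives $Bv_{xx}=g-u_{xx}$ and $Cu_{xx}=ab\,v_{xx}$. The function $\psi=u_{xx}-g$ satisfies the zero-flux conditions, and $T(0)\psi=-Cg$. Since $\langle g,v_{xx}\rangle=0$, we obtain

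$$\langle T(0)\psi,\psi\rangle=\langle Cg,g\rangle=4q^2\langle Cp^2,p^2\rangle .$$

Integration by parts and $D_2k_T^2<|a|/2$ give

$$\langle Cp^2,p^2\rangle=-|a|\,\|p\|_4^4-\tfrac43D_2\langle p^3,\Delta p\rangle\le-\tfrac13|a|\,\|p\|_4^4+\tfrac43D_2\|p\|_4^3\,\|(\Delta+k_T^2)p\|_4 .$$

On the reflected torus, $Bp=-u_x$ and $Cu_x=ab\,p$. With (9), these give

$$D_1D_2(\Delta+k_T^2)^2p=Cf,\qquad f=2q(v-v_T)p. \tag{10}$$

Appendix C shows that (10) implies, for all small $\eta>0$,

$$\|(\Delta+k_T^2)p\|_4\le c\,\eta^{1/2}\|p\|_4+c_\eta\|f\|_4, \tag{11}$$

with constants independent of the torus. Here $\|f\|_4\le2q\delta\|p\|_4$. Choose $\eta$, and then $\delta$, so that the right side of (11) is less than $|a|\,\|p\|_4/(4D_2)$. Then $\langle Cp^2,p^2\rangle<0$. ∎

### 3.6. Consequences for the parameter sets of Mondal et al.

Set I of [1] has $a=0.2$, $b=2$, $D_1=0.1$ and $D_2=9$. Formula (3) gives $\alpha_T=59/450$, $k_T^2=29/45$ and $I_T\approx-105.58$.

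At $I=-105.1$, we have $\alpha\approx0.152$. On the square of side 100 used in [1], the mode $\mu=(\pi/4)^2$ has $\Lambda(\mu)\approx0.131<\alpha$, so $I>I_\Omega$. By Theorem 2, this square has no stable steady state, hexagonal or otherwise. This does not prevent hexagons from appearing for a limited time. By Corollary 2, the same $a,b,D_1,D_2$ do give stable hexagons near $I_T$ on triangles of height $2^{j+1}\pi/k_T$.

The disagreement with [1] involves a sign. In the notation of that paper, the time derivative in the amplitude equations is multiplied by

$$\tau_0=\frac{f+g}{I_Tm_{11}f}=\frac{1-D_1/D_2}{I_Tm_{11}} .$$

For set I, $m_{11}>0$ and $I_T<0$, so $\tau_0<0$. The stability criteria used there presuppose $\tau_0>0$.

Set III has $a=-0.026$, $b=-1$, $D_1=1.46$ and $D_2=0.01$. It has a Turing point with $\alpha_T\approx-0.101<a$. Theorem 6 confirms the instability reported in [1] for small hexagons and mixed states, and extends it to all small patterns.

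## 4. Conclusions

For $a>0$, we have determined the stability of all non-uniform steady states of the diffusive Izhikevich system on rectangles, tori and the plane: each of them is unstable. Stable patterns exist on other domains. They are unique, their appearance at a simple threshold is decided by one integral, and at a fixed current they disappear once the domain is wide enough. Stable Turing patterns in this model are therefore an effect of the boundary.

Two questions remain open. For $a<0$, we have not excluded stable patterns of large amplitude. For $b\ge a$, which includes set I, we have excluded generic convergence to steady states on Turing-unstable rectangles, but not persistent subthreshold oscillations. The dynamics after the first reset lie outside this analysis.

## Appendix A. Proof of Theorem 3

By elliptic regularity, all derivatives of $v$ are bounded. The operator $K$ is convolution with an even, integrable, exponentially decaying kernel $G$. Let $S=S_v\ge0$ and $\chi(x)=\exp(-\epsilon\sqrt{1+|x|^2})$, with $\epsilon$ small. Constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $\epsilon$. We have

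$$|\nabla\chi|+|\Delta\chi|\lesssim\epsilon\chi,\qquad |\chi(x)-\chi(y)|\le\epsilon|x-y|e^{\epsilon|x-y|}\min(\chi(x),\chi(y)).$$

By Young's inequality, $\|\chi Kf\|\lesssim\|\chi f\|$ and $\|\chi^{1/2}Kf\|_4\lesssim\|\chi^{1/2}f\|_4$.

For $f,h$ with bounded derivatives, we claim that

$$\langle S(\chi f),\chi f\rangle=\langle Sf,\chi^2f\rangle+O(\epsilon^2\|\chi f\|^2), \tag{A1}$$

$$\langle S(\chi f),\chi h\rangle=\langle Sf,\chi^2h\rangle+O\big(\epsilon\|\chi f\|(\|\chi h\|+\|\chi\nabla h\|)\big). \tag{A2}$$

Indeed, the remainder in (A1) equals

$$D_1\int f^2|\nabla\chi|^2-\tfrac12\iint G(x-y)(\chi(x)-\chi(y))^2f(x)f(y)\,dx\,dy .$$

The remainder in (A2) equals

$$D_1\int\big(2f\nabla\chi\cdot\nabla(\chi h)+f\chi h\,\Delta\chi\big)+\langle K(\chi f)-\chi Kf,\chi h\rangle .$$

The bounds on $\chi$ and Young's inequality prove both estimates.

Put $p=v_x$, $U=\|\chi p^2\|$ and $Y=\epsilon\|\chi p\|$. Testing $Sp=0$ with $\chi^2p$ gives $\|\chi\nabla p\|\lesssim\|\chi p\|$. Testing it with $\chi^2p^3$ gives

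$$\|\chi p\nabla p\|^2\lesssim U\|\chi p\nabla p\|+U^2+\|\chi^{1/2}p\|_4^3\|\chi^{1/2}Kp\|_4 .$$

The last term is $O(U^2)$, so $\|\chi\nabla(p^2)\|\lesssim U$.

Let $\varphi_1=\chi p_x$ and $\varphi_2=\chi p^2$. By (4), (A1) and (H),

$$\langle S\varphi_1,\varphi_1\rangle=-\tfrac13\int\chi^2F'''p^4-\tfrac23\int\chi\chi_xF''p^3+O(Y^2)\le c(UY+Y^2).$$

By (4) and (A2), with $c_0=\inf F''(v)>0$,

$$\langle S\varphi_1,\varphi_2\rangle\ge c_0U^2-cUY .$$

Finally, $\langle S\varphi_2,\varphi_2\rangle\le cU^2$.

Expanding $\langle S(\varphi_1-t\varphi_2),\varphi_1-t\varphi_2\rangle\ge0$ with $t=c_0/c$ gives $U^2\lesssim UY+Y^2$. Hence $U\lesssim Y$. In two dimensions $\|\chi\|\lesssim1/\epsilon$, so the Cauchy–Schwarz inequality gives

$$U^2\lesssim Y^2\le\epsilon^2\|\chi\|\,U\lesssim\epsilon U .$$

Thus $U\lesssim\epsilon$. Letting $\epsilon\to0$ shows that $v_x\equiv0$. The same argument gives $v_y\equiv0$. ∎

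## Appendix B. Proof of Theorem 5

**Part 1.** Every steady state $e$ is unstable. Choose $\sigma>0$ so that the line $\operatorname{Re}\lambda=\sigma$ misses the spectrum of $\mathcal L_e$ and has an eigenvalue to its right. Let $P\ne0$ be the spectral projection onto the eigenvalues to the right.

Suppose two solutions stay within distance $\rho$ of $e$ in $X$ for $t\ge0$. Their difference $\zeta$ is bounded and solves $\zeta_t=\mathcal L_e\zeta+R(t)\zeta$, with $\|R(t)\|\le2q\rho$. Hence

$$\zeta(t)=e^{t\mathcal L_e}(1-P)\zeta(0)+\int_0^te^{(t-s)\mathcal L_e}(1-P)R\zeta\,ds-\int_t^\infty e^{(t-s)\mathcal L_e}PR\zeta\,ds .$$

With $Z=\sup_te^{-\sigma t}\|\zeta(t)\|$, this gives $Z\le c\|\zeta(0)\|+c\rho Z$ and $\|P\zeta(0)\|\le c\rho Z$. For a sufficiently small $\rho=\rho_e$, we obtain

$$\|P\zeta(0)\|\le\tfrac12\|\zeta(0)\|. \tag{B1}$$

Let $M_{e,n}$ be the closed set of data whose solutions have norm at most $n$ on $[0,n]$ and stay within $\rho_e$ of $e$ for $t\ge n$. Since $X$ is separable, countably many of the open balls of centre $e$ and radius $\rho_e$ cover all steady states. So countably many sets $M_{e,n}$ cover the convergent data.

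Suppose that $M_{e,n}$ has an interior point. Differentiating there shows that (B1) holds on the range of the time-$n$ map of the linearized system. The adjoint system is parabolic with bounded lower-order coefficients, so it has backward uniqueness [19]. That range is therefore dense in $L^2$. Then (B1) holds for every vector, which is false on the range of $P$. Each $M_{e,n}$ is thus nowhere dense.

**Part 2.** Let $\mathcal N$ be the closed set of data for which $v\le30$ throughout the interval of existence. For such data, comparison first bounds $u$ above. It then bounds $v$ below, because $F(v)\to\infty$ as $v\to-\infty$, and finally bounds $u$ below. The solution is global, and its orbit for $t\ge1$ is precompact in $X\cap(H^1)^2$.

Put $z=u-Kv$, let $\hat F'=F+I$, and define

$$W(v,z)=\tfrac12\langle Av,v\rangle-\langle\hat F(v),1\rangle+\frac{1}{2ab}\langle Cz,z\rangle .$$

System (1) reads $v_t=-(Av-F(v)-I)-z$ and $z_t=-Cz-Kv_t$. Since $\|z\|\le\|Cz\|/a$ and $b<a$,

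$$\frac{dW}{dt}=-\|v_t\|^2-2\langle z,v_t\rangle-\frac{\|Cz\|^2}{ab}\le-cQ^2,\qquad Q=\|v_t\|+\|Cz\| .$$

Both $\|W'\|$ and $\|(v_t,z_t)\|$ are bounded by a multiple of $Q$. As $\int_1^\infty Q^2\,dt<\infty$, the orbit accumulates at a critical point $y_*$ of $W$, which is a steady state.

The functional $W$ is a polynomial on $(H^1)^2$ with Fredholm Hessian. The Łojasiewicz–Simon inequality [20] therefore gives $\theta\in(0,\frac12]$ such that $|W-W(y_*)|^{1-\theta}\le c\|W'\|$ near $y_*$. While the solution is near $y_*$ and is not stationary,

$$-\frac{d}{dt}\big(W-W(y_*)\big)^\theta\ge c\,\|(v_t,z_t)\| .$$

The $L^2$, $H^1$ and $X$ topologies agree on the closure of the orbit. So a solution that comes close enough to $y_*$ cannot leave this neighbourhood, has finite length, and converges to $y_*$.

By Part 1, $\mathcal N$ is meagre. Being closed, it is nowhere dense. ∎

## Appendix C. Proof of estimate (11)

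Let $h(\xi)=k_T^2-|\xi|^2$. Take a smooth function $\vartheta$ that equals 1 on $[-1,1]$ and is supported in $[-2,2]$. By (10), the Fourier coefficients satisfy $h\hat p=m_1\hat p+m_2\hat f$, where

$$m_1=h\,\vartheta(h/\eta),\qquad m_2=\big(1-\vartheta(h/\eta)\big)\frac{a+D_2|\xi|^2}{D_1D_2\,h}.$$

For $m\in H^2(\mathbb R^2)$, split the integral of $|\check m|$ at a radius $R$, apply the Cauchy–Schwarz inequality and optimize over $R$. This gives

$$\|\check m\|_{L^1}\le c\,\|m\|_{L^2}^{1/2}\|\Delta m\|_{L^2}^{1/2}.$$

The function $m_1$ is supported on an annulus of area $O(\eta)$, with $m_1=O(\eta)$ and $\Delta m_1=O(1/\eta)$. Hence $\|\check m_1\|_{L^1}=O(\eta^{1/2})$. Also, $m_2+1/D_1\in H^2(\mathbb R^2)$, so $\check m_2$ is a finite measure.

Convolution with a finite measure on $\mathbb R^2$ acts on $L^4$ of any torus with norm at most its total variation. This proves (11). ∎

## References

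1. A. Mondal, C. Hens, A. Mondal, C. G. Antonopoulos, Spatiotemporal instabilities and pattern formation in systems of diffusively coupled Izhikevich neurons, arXiv:2109.05966 (2021).
2. A. M. Turing, The chemical basis of morphogenesis, Phil. Trans. R. Soc. B 237 (1952) 37–72.
3. E. M. Izhikevich, Simple model of spiking neurons, IEEE Trans. Neural Netw. 14 (2003) 1569–1572.
4. A. L. Krause, E. A. Gaffney, T. J. Jewell, V. Klika, B. J. Walker, Turing instabilities are not enough to ensure pattern formation, Bull. Math. Biol. 86 (2024) 21.
5. F. R. Waters, C. A. Yates, J. H. P. Dawes, Weakly nonlinear analysis of minimal models for Turing patterns, Physica D 471 (2025) 134427.
6. R. G. Casten, C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, J. Differential Equations 27 (1978) 266–273.
7. H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. RIMS 15 (1979) 401–454.
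8. K. Kishimoto, H. F. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, J. Differential Equations 58 (1985) 15–21.
9. S. Cygan, A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of all regular stationary solutions to reaction-diffusion-ODE systems, arXiv:2105.05023 (2021).
10. E. Yanagida, Mini-maximizers for reaction-diffusion systems with skew-gradient structure, J. Differential Equations 179 (2002) 311–335.
11. C.-N. Chen, S. Jimbo, Y. Morita, Spectral comparison and gradient-like property in the FitzHugh–Nagumo type equations, Nonlinearity 28 (2015) 1003–1016.
12. R. S. Laugesen, M. C. Pugh, Linear stability of steady states for thin film and Cahn–Hilliard type equations, Arch. Ration. Mech. Anal. 154 (2000) 3–51.
13. A. A. Ahmadi, J. Zhang, Complexity aspects of local minima and related notions, arXiv:2008.06148 (2020).
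14. A. Farina, On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$, J. Math. Pures Appl. 87 (2007) 537–561.
15. R. Brette, W. Gerstner, Adaptive exponential integrate-and-fire model as an effective description of neuronal activity, J. Neurophysiol. 94 (2005) 3637–3642.
16. D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
17. M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971) 321–340.
18. B. J. McCartin, Eigenstructure of the equilateral triangle, Part II: the Neumann problem, Math. Probl. Eng. 8 (2002) 517–539.
19. C. Bardos, L. Tartar, Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines, Arch. Ration. Mech. Anal. 50 (1973) 10–25.
20. R. Chill, On the Łojasiewicz–Simon gradient inequality, J. Funct. Anal. 201 (2003) 572–601.
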